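# A one-step proof of the Saitō–Umeda theorem on zero modes of massless Dirac operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saitō and Umeda proved that if $Q(x)=O(\langle x\rangle^{-\rho})$ with $\rho>1$, then every zero mode of $-i\alpha\cdot\nabla+Q$ on $\mathbb R^3$ is continuous and $O(\langle x\rangle^{-2})$. Under further restrictions they also excluded zero resonances. We prove both statements in about a page. Boundedness and the sharp decay rate come from a single pointwise absorption based on the triangle inequality. The proof uses no bootstrap, resolvent estimate or Kelvin transform, and no inequality of Sobolev, Hardy or Hardy–Littlewood–Sobolev type. It also leads to the exact condition on a decreasing radial majorant of $Q$ under which the decay theorem holds.

## 1. Introduction

Let $\alpha_j=\begin{pmatrix}0&\sigma_j\\ \sigma_j&0\end{pmatrix}$, $j=1,2,3$, where the $\sigma_j$ are the Pauli matrices, and let $\mathcal D=-i\alpha\cdot\nabla$. Derivatives are taken in the sense of distributions. The $\alpha_j$ are Hermitian and satisfy $\alpha_j\alpha_l+\alpha_l\alpha_j=2\delta_{jl}$, so

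$$
\mathcal D^2=-\Delta,\qquad |(\alpha\cdot\xi)v|=|\xi|\,|v|\quad(\xi\in\mathbb R^3,\ v\in\mathbb C^4). \tag{1}
$$

Write $\langle x\rangle=(1+|x|^2)^{1/2}$ and $L^{2,-s}=\{f:\langle x\rangle^{-s}f\in L^2(\mathbb R^3;\mathbb C^4)\}$. Let $Q$ be a measurable Hermitian $4\times4$ matrix function with

$$
\|Q(x)\|\le C\langle x\rangle^{-\rho},\qquad \rho>1. \tag{2}
$$

The main results of Saitō and Umeda [SU, Theorems 2.1 and 2.2] are the following.

**Theorem A.** *Assume (2). If $f\in H^1$ and $(\mathcal D+Q)f=0$, then $f$ is continuous and $|f(x)|\le C_f\langle x\rangle^{-2}$ for all $x$.*

**Theorem B.** *Assume (2) with $\rho>3/2$. If $f\in L^{2,-s}$ for some $0<s\le\min\{3/2,\rho-1\}$ and $(\mathcal D+Q)f=0$, then $f\in H^1$.*

The decay rate in Theorem A is attained by the zero mode of Loss and Yau [LY].

### Previous results and proofs

The proof of Theorem A in [SU] has three stages.

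1. An integral equation for $f$ is derived from the limiting absorption principle.
2. Integrability is raised from $L^2$ to $L^6$ to $L^\infty$, using the Hardy–Littlewood–Sobolev (HLS) inequality.
3. A weighted convolution estimate is iterated about $2/(\rho-1)$ times.

Theorem B needs a further argument, based on Hardy's inequality.

Zhong and Gao [ZG] extended Theorem B to $\rho>1$; see the account in [A]. Aiba [A] then proved that, under (2), every solution in $L^{2,-3/2}$ satisfies $\langle x\rangle^\mu f\in H^1$ for all $\mu<1/2$. He avoids the limiting absorption principle, using instead the Nirenberg–Walker inequality, a density theorem in $H^{3/2}$ and Agmon's bootstrap. His theorem does not include the pointwise bound. Gesztesy and Nichols [GN] exclude resonances in all dimensions $n\ge3$ for potentials with sufficient power decay.

Balinsky, Evans and Saitō [BES] obtained integral decay estimates by inversion in a sphere. For critical nonlinear Dirac equations, Borrelli and Frank [BF] proved sharp pointwise decay using a Liouville theorem, the weak Young inequality, a duality argument, a bootstrap and the Kelvin transform. Frank and Loss [FL, Theorem 2.1] adapted the duality argument to magnetic potentials in $L^3$, and showed that zero modes lie in $L^r$ for all $3/2<r<\infty$.

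The shortest proof of Theorem A that I can assemble from these works replaces stage 1 by the Liouville argument of [BF, FL] and keeps stages 2 and 3.

### What is new

We replace all three stages by one elementary lemma about compactly supported functions. It gives the following stronger statement.

**Theorem 1.** *Let $0\le V\in L^p(\mathbb R^3)\cap L^\infty(\mathbb R^3)$ for some $1<p<3$. Suppose that $f$ and $\mathcal Df$ are locally integrable, that*

$$
|\mathcal Df|\le V|f|\quad\text{a.e.}, \tag{3}
$$

*and that*

$$
\liminf_{R\to\infty}m(R)=0,\qquad\text{where}\quad m(R)=R^{-3}\int_{R\le|y|\le2R}|f(y)|\,dy. \tag{4}
$$

*Then, after a change on a null set, $f$ is continuous and $|f(x)|\le C_f\langle x\rangle^{-2}$ for all $x$. Moreover, $\langle x\rangle^\mu f\in H^1$ for every $\mu<1/2$.*

**Theorem 1 contains Theorems A and B and Aiba's theorem.** Under (2), take $V=C\langle x\rangle^{-\rho}$ and $\max\{1,3/\rho\}<p<3$. In all three theorems $f\in L^{2,-3/2}$, so the Cauchy–Schwarz inequality gives

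$$
m(R)^2\le C\int_{|y|\ge R}\langle y\rangle^{-3}|f(y)|^2\,dy\longrightarrow0 .
$$

Two ingredients of the proof are classical. Inequality (6) below is a "3G inequality", familiar from the comparison of Green functions of Schrödinger operators [CFZ, P, FNV]. Splitting a potential into a small part and a harmless part is a standard regularity device [BK], and [BF] splits along level sets of the solution, as we do.

The new step is to combine them so that the absorption takes place pointwise in the Riesz potential of $|\mathcal D(\chi f)|$, where $\chi$ is a cutoff. This potential is automatically finite almost everywhere, so no preliminary regularity or decay of $f$ is needed. To my knowledge this argument has not been given before.

Section 2 is the complete proof. Section 3 contains complements that are not needed for it.

## 2. Proof of Theorem 1

For measurable $h\ge0$, define

$$
Ih=k*h,\qquad k(x)=\frac1{4\pi|x|^2},
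$$

allowing the value $+\infty$.

Suppose that $g$ has compact support and $g,\mathcal Dg\in L^1$. The function $G=1/(4\pi|x|)$ is the fundamental solution of $-\Delta=\mathcal D^2$, so $g=G*\mathcal D^2g$. Moving one derivative onto $G$ gives

$$
g=\Gamma*\mathcal Dg\quad\text{a.e.},\qquad \Gamma(x)=\frac{i\,\alpha\cdot x}{4\pi|x|^3}\in L^1_{\rm loc}. \tag{5}
$$

**Lemma.** *Let $W,h\ge0$ be measurable, with $IW\le1/8$ everywhere. Suppose that $g$ has compact support, that $g,\mathcal Dg\in L^1$, and that*

$$
|\mathcal Dg|\le W|g|+h\quad\text{a.e.}
$$

*Then $|g|\le2\,Ih$ a.e.*

*Proof.* Put $U=I|\mathcal Dg|$. By (5) and (1), $|g|\le U$ a.e. Since $k\in L^1_{\rm loc}$ and $\mathcal Dg$ is integrable with compact support, $U$ is locally integrable, hence finite a.e.

For distinct $x,y,z$, the inequality $|x-z|^2\le2|x-y|^2+2|y-z|^2$ can be written as

$$
k(x-y)\,k(y-z)\le2\,k(x-z)\,\big[k(x-y)+k(y-z)\big]. \tag{6}
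$$

Multiply by $W(y)|\mathcal Dg(z)|$ and integrate in $y$ and $z$. By Tonelli's theorem,

$$
I(WU)(x)\le2\int k(x-z)\,\big[IW(x)+IW(z)\big]\,|\mathcal Dg(z)|\,dz\le\tfrac12U(x).
$$

Therefore

$$
U\le I(W|g|)+Ih\le I(WU)+Ih\le\tfrac12U+Ih .
$$

Wherever $U$ is finite, this gives $U\le2\,Ih$. ∎

**Step 1: splitting the potential.** The kernel $k$ is in $L^{4/3}$ on the unit ball. It is in $L^{p'}$ outside the ball, because the conjugate exponent $p'$ exceeds $3/2$. By Hölder's inequality,

$$
\sup_x IW(x)\le C\big(\|W\|_4+\|W\|_p\big)\qquad\text{for all }W\ge0 .
$$

Take

$$
W=V\,\mathbf 1_{\{x:\ |x|+|f(x)|>N\}} .
$$

Since $V\in L^p\cap L^4$ and $f$ is finite a.e., both norms tend to $0$ as $N\to\infty$, by dominated convergence. Fix $N$ so large that $IW\le1/8$. Wherever $W\ne V$, we have $|x|\le N$ and $|f(x)|\le N$. So (3) gives

$$
|\mathcal Df|\le W|f|+h,\qquad h=N\|V\|_\infty\mathbf 1_{\{|x|\le N\}} . \tag{7}
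$$

**Step 2: the pointwise bound.** Let $0\le\chi_R\le1$ be smooth, equal to $1$ for $|x|\le R$ and to $0$ for $|x|\ge2R$, with $|\nabla\chi_R|\le2/R$. The product rule, (1) and (7) give

$$
|\mathcal D(\chi_Rf)|\le W|\chi_Rf|+h+|\nabla\chi_R|\,|f| . \tag{8}
$$

Apply the Lemma to $g=\chi_Rf$. If $|x|\le R/2$ and $|y|\ge R$, then $k(x-y)\le1/(\pi R^2)$. Hence, for a.e. $x$ with $|x|\le R/2$,

$$
|f(x)|\le2\,Ih(x)+2\,I\big(|\nabla\chi_R||f|\big)(x)\le2\,Ih(x)+2\,m(R).
$$

Let $R\to\infty$ along a sequence with $m(R)\to0$. We obtain $|f|\le2\,Ih$ a.e.

The function $h$ is bounded and supported in $\{|x|\le N\}$. So $Ih$ is bounded, and $Ih(x)\le\|h\|_1/(\pi|x|^2)$ for $|x|\ge2N$. Thus

$$
|f(x)|\le C_f\langle x\rangle^{-2}\quad\text{a.e.} \tag{9}
$$

**Step 3: regularity.** By (8) and (9), $\mathcal D(\chi_Rf)$ is bounded and has compact support. Its convolution with $\Gamma\in L^1_{\rm loc}$ is continuous, by continuity of translation in $L^1$. By (5), this convolution equals $\chi_Rf$ a.e. As $R$ is arbitrary, $f$ has a continuous representative, and for it (9) holds everywhere.

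Finally, let $u=\langle x\rangle^\mu f$ with $\mu<1/2$. Then $u\in L^2$ by (9), and $|\mathcal Du|\le(\|V\|_\infty+|\mu|)\,|u|$ by (3). By (1) and Plancherel's theorem, $|\xi|\,|\hat u|=|\widehat{\mathcal Du}|\in L^2$. So $u\in H^1$. ∎

## 3. Complements

### Other dimensions and unbounded potentials

Let $n\ge2$, and let $\mathcal D=-i\alpha\cdot\nabla$ on $\mathbb R^n$, where $\alpha_1,\dots,\alpha_n$ are Hermitian matrices with $\alpha_j\alpha_l+\alpha_l\alpha_j=2\delta_{jl}$.

If $F\ge0$ is measurable and all the sets $\{F>t\}$, $t>0$, have finite measure, write $F^*(|x|)$ for its symmetric decreasing rearrangement. We use the elementary rearrangement inequality for two such functions [LL, Theorem 3.4]:

$$
\int F_1F_2\,dx\le\int F_1^*(|x|)\,F_2^*(|x|)\,dx .
$$

**Theorem 2.** *Let $V\ge0$ satisfy $\int_0^\infty V^*(r)\,dr<\infty$; equivalently, let $V$ belong to the Lorentz space $L^{n,1}(\mathbb R^n)$. Let $f,\mathcal Df\in L^1_{\rm loc}$ satisfy (3) and (4), with $R^{-n}$ in place of $R^{-3}$. Then $f$ has a continuous representative, and $|f(x)|\le C_f\langle x\rangle^{1-n}$.*

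*Proof.* Now

$$
k(x)=|S^{n-1}|^{-1}|x|^{1-n},\qquad \Gamma(x)=i\,|S^{n-1}|^{-1}|x|^{-n}\,\alpha\cdot x,
$$

and (5) follows as before from the fundamental solution of $-\Delta$. Inequality (6) holds with $2^{n-2}$ in place of $2$. Hence the Lemma holds under the hypothesis $IW\le2^{-n}$.

Put $W_N=V\mathbf 1_{\{|x|+|f|+V>N\}}$. For each $t>0$, the sets $\{W_N>t\}$ have finite measure and decrease to a null set. So $W_N^*(r)\to0$ for every $r>0$. Since $W_N^*\le V^*$, rearrangement and dominated convergence give

$$
\sup_x IW_N(x)\le\int_0^\infty W_N^*(r)\,dr\longrightarrow0. \tag{10}
$$

Inequality (7) holds with $W=W_N$ and $h=N^2\mathbf 1_{\{|x|\le N\}}$. For large $N$, Step 2 therefore gives $|f|\le2\,Ih\le C_f\langle x\rangle^{1-n}$ a.e.

For continuity, let $F=\mathcal D(\chi_Rf)$. It has compact support and satisfies $|F|\le C(V+1)$. The functions $\Gamma*(F\mathbf 1_{\{V\le N\}})$ are continuous, as in Step 3. For $N\ge1$ they differ from $\Gamma*F$ by at most $2C\,IW_N$. By (10) they converge uniformly, so $\Gamma*F$ is continuous. It equals $\chi_Rf$ a.e. ∎

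### Sharpness

We return to $\mathbb R^3$. Condition (4) cannot be weakened to boundedness of $m(R)$, since constants solve $\mathcal Df=0$. For the potential there is an exact criterion.

**Proposition 3.** *Let $v:[0,\infty)\to(0,\infty)$ be nonincreasing. The conclusion of Theorem A holds for all measurable Hermitian $Q$ with $\sup_x\|Q(x)\|/v(|x|)<\infty$ if and only if $\int_0^\infty v(r)\,dr<\infty$.*

*Proof.* Sufficiency follows from Theorem 2 with $V(x)=Cv(|x|)$.

Suppose that $\int_0^\infty v=\infty$, and put

$$
w(r)=\min\Big\{v(r),\frac1{4(1+r)}\Big\},\qquad M(r)=\exp\int_0^rw .
$$

If the nonincreasing function $w$ were integrable, then $rw(r)\to0$. We would then have $w=v$ for large $r$, a contradiction. Thus $M(r)\to\infty$, while $M(r)\le(1+r)^{1/4}$.

We modify the Loss–Yau spinor [LY]. Choose smooth real functions $a,b$ on $\mathbb R^3$ such that $a(0)>0$, $b>0$ everywhere, and $a=0$, $b=|x|^{-3}$ for $|x|\ge1$. For a unit vector $\phi\in\mathbb C^2$, set

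$$
\psi=(a+ib\,\sigma\cdot x)\phi,\qquad f(x)=M(|x|)\begin{pmatrix}\psi(x)\\0\end{pmatrix},\qquad u=\mathcal Df .
$$

Then $|\psi|^2=a^2+b^2|x|^2>0$. For $|x|>1$ we have $\psi=-i\sigma\cdot\nabla(|x|^{-1}\phi)$, so $\sigma\cdot\nabla\psi=0$ there. Consequently

$$
|u|\le\big(w(|x|)+C\mathbf 1_{\{|x|\le1\}}\big)|f|\le C'v(|x|)\,|f| .
$$

The upper two components of $u$ vanish, so $u^\dagger f=0$, where $\dagger$ denotes the conjugate transpose. The Hermitian matrix

$$
Q=-\frac{uf^\dagger+fu^\dagger}{|f|^2}
$$

therefore satisfies $(\mathcal D+Q)f=0$ and $\|Q(x)\|\le2C'v(|x|)$.

For $|x|\ge1$ we have $|f(x)|=M(|x|)\,|x|^{-2}=O(|x|^{-7/4})$. Hence $f,\mathcal Df\in L^2$, and so $f\in H^1$. But $|x|^2|f(x)|\to\infty$. ∎

In particular, Theorem A holds for the majorant $v(r)=(1+r)^{-1}\log^{-\beta}(e+r)$, $\beta\ge0$, exactly when $\beta>1$. The case $\beta=1$ shows that $p=3$ cannot be allowed in Theorem 1.
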